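# Vertex Planarization Beyond Planar-Treewidth: A Dichotomy for Minor-Closed Classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hybrid parameters such as $\mathcal H$-treewidth were introduced in a search for the weakest structural assumptions under which vertex-deletion problems are tractable. We find the exact boundary for **Weighted vertex planarization** on minor-closed classes. There are four obstructions: grids with a universal vertex, and three kinds of grids whose edges are replaced by Kuratowski gadgets. The problem is NP-hard on every minor-closed class that contains one of these four families, and solvable in polynomial time on every other minor-closed class. In particular, minimum-weight planarizing sets and maximum-weight planar subgraphs can be computed exactly in polynomial time on graphs of bounded genus, although planar-treewidth is unbounded already on the torus.

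The algorithm rests on two facts. First, some optimal solution has a topological certificate of bounded treewidth. Second, such a certificate remains valid when it is drawn with self-intersections. A cheapest certificate can therefore be found by dynamic programming.

## 1 Introduction

In **Vertex planarization** we seek a smallest vertex set whose removal makes a graph planar. The problem is NP-hard, but it is tractable when the solution is small [13] and when the treewidth is small. Jansen, de Kroon, and Włodarczyk [11] unified these two explanations. They proved fixed-parameter tractability in terms of *planar-treewidth*, which measures how well a graph decomposes along small separators into parts that are small or planar. Their motivation was a broader question: what is the smallest parameter that explains why instances of such a problem are easy?

In a graph of bounded planar-treewidth, an optimal solution takes only a bounded number of vertices from each part. This fails for a toroidal grid. Every solution must cut through the whole grid, and no small separator divides the work. Nor can the problem simply be replaced by that of cutting the surface open, because a graph may be planar even though its drawing wraps around the surface in complicated ways [19]. We show that such instances are tractable nonetheless, and we determine how far this extends.

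Let $\Gamma_k$ be the $k\times k$ grid. A *gadget* is one of the following graphs with terminals $a,b$:

- $J_1$ is $K_5$ minus the edge $ab$;
- $J_2$ is $K_{3,3}$ minus the edge $ab$;
- $J_3$ is $K_{3,3}$ with $a$ and $b$ on the same side.

Let $\Gamma^0_k$ be $\Gamma_k$ plus a universal vertex. For $i\in\{1,2,3\}$, let $\Gamma^i_k$ arise from $\Gamma_k$ by replacing each edge with a copy of $J_i$. In **Weighted vertex planarization** the vertices have non-negative integer weights, encoded in binary.

**Results.** Our main theorem classifies all minor-closed classes.

**Theorem 1.1.** *Let $\mathcal G$ be a minor-closed graph class.*

1. *If for some $k$ the class $\mathcal G$ contains none of $\Gamma^0_k,\Gamma^1_k,\Gamma^2_k,\Gamma^3_k$, then Weighted vertex planarization is solvable in polynomial time on $\mathcal G$.*
2. *Otherwise the problem is NP-hard on $\mathcal G$. If $\mathcal G$ contains all graphs $\Gamma^i_k$ for some $i\in\{1,2,3\}$, this holds even for unit weights.*

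Let $p(G)$ be the largest $k$ such that some $\Gamma_k^i$ is a minor of $G$. The weighted problem is polynomial whenever $p$ is bounded. Unless P = NP, $p$ is bounded by a function of every other minor-monotone parameter with this property. In this sense $p$ is the smallest such parameter.

Theorem 1.1 also gives a dichotomy for the unweighted problem on classes that exclude an apex graph. It does not classify the unweighted problem on the remaining classes, where the algorithm of [11] solves instances that are hard with weights.

The positive part carries over to edge deletion.

**Corollary 1.2.** *On each class as in Theorem 1.1(1), a maximum-weight planar subgraph can be found in polynomial time. In particular, both weighted vertex and edge planarization are polynomial on graphs of bounded Euler genus.*

To our knowledge this was not known even for unweighted toroidal graphs. The degree of the polynomial depends on the class, and this is unavoidable unless FPT = W[1].

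**Theorem 1.3.** *Weighted vertex planarization is W[1]-hard parameterized by Euler genus.*

**Related work.** The results of [11] were extended to a wide range of target classes by Agrawal et al. [1], and the running times were improved in [12]. Paul, Protopapas, Thilikos, and Wiederrecht [20] described the obstructions to bounded $\mathcal H$-treewidth. For planar-treewidth these include grids on surfaces. Planarizing an embedded graph appears as a step, solved approximately, in [3, 15]. The form of Theorem 1.1 resembles the dichotomy of Thilikos and Wiederrecht [23] for counting perfect matchings. Vortices cause hardness for their problem but not for ours.

Exact algorithms on surfaces are known for shortest cut graphs [8] and for multicuts with few terminals [4]. From Colin de Verdière [4] we take the idea of computing a drawing of a dual structure with prescribed homotopy while allowing it to cross itself. His structures have bounded size, whereas ours have only bounded treewidth.

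Our parity argument is in the spirit of the theorem of Archdeacon and Richter on odd planar covers [2] and of Wagner's homological minors [24]. Related statements for oddomorphisms appear in [21, 26]. Our tables of partial solutions adapt the exhaustive families of [11].

**Organization.** Section 2 sketches the proof and Section 3 collects tools. Section 4 develops the certificates. Section 5 presents the algorithm, and Section 6 the lower bounds. Section 7 lists open problems.

## 2 Outline

### 2.1 Constructing certificates

Suppose that $G$ is drawn on a surface, apart from a thin part attached along the boundary. A certificate is a graph $C$ on the surface in which some vertices are marked for deletion. It is valid if deleting them leaves a planar graph *whatever is drawn inside the faces of $C$*. The unmarked vertices of $C$ are the places where the remaining graph may be twisted to fit into the plane.

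Dynamic programming cannot prevent $C$ from crossing itself, so we allow this. The surface carrying $C$ then maps to the original surface with odd degree. A parity argument transfers planarity along this map (Section 4.2).

The main work is to bound the treewidth of a minimal certificate. An unmarked vertex that separates two faces must be *twisted*: two cycles cross there and meet nowhere else. Large treewidth would produce many layers of twisted vertices inside a disc. We show that these layers form a deep branching structure. Somewhere in it, the rest of the graph acts either like a path, which forces the surface drawing, or like a single vertex, which permits it. In both cases nothing is twisted, a contradiction (Sections 4.3 and 4.4).

### 2.2 Solving vertex planarization

The planarity condition on a certificate is expressible in monadic second-order logic (MSO), and its map into $G$ is subject only to local constraints. Hence a cheapest certificate of bounded treewidth can be found in polynomial time (Section 5.1).

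For general inputs we use the structure theorem for apex-minor-free graphs. It permits non-planar parts attached all over the surface. Excluding the three gadget grids lets us confine these parts to the boundary (Sections 5.2 and 5.3).

## 3 Preliminaries

A *solution* of $G$ is a set $S\subseteq V(G)$ such that $G-S$ is planar. Its weight is $w(S)$. We make a vertex *undeletable* by giving it a prohibitively large weight. For $A\subseteq V(G)$, let $G\langle A\rangle$ be the graph on $N[A]$ formed by the edges with an end in $A$.

**Surfaces.** Surfaces are compact and connected. Boundary components are called *cuffs*. The *complexity* of a surface is its Euler genus plus its number of cuffs. Drawings have no crossings unless stated otherwise. The *rotation* at a vertex is the cyclic order of its edges, up to reversal.

A cycle in the plane *encloses* the vertices strictly inside it. Every vertex of a plane graph that is not on the outer face is enclosed by a cycle. Drawing $K_{2,3}$ gives the following.

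**Observation 3.1.** *Consider five disjoint connected vertex sets in a plane graph. If each of three of them is adjacent to both of the other two, then one of the three is enclosed by a cycle.*

**Lemma 3.2** (see [6, Lemma 9]). *For all $d,r$, every graph of sufficiently large treewidth drawn in a surface $\Sigma$ of complexity at most $d$ has $r$ disjoint cycles that bound nested discs in $\Sigma\setminus\partial\Sigma$, with a vertex inside the innermost one.*

Disjoint arcs $Q_1,\dots,Q_m$ between two boundary segments are *parallel* if they run in this order from one end of a rectangle to the other. Here a rectangle is a closed disc whose sides are $Q_1,Q_m$ and whose ends lie in the two segments.

**Lemma 3.3.** *Let a surface have complexity at most $d$, and cut its boundary into at most $d$ open segments. Among sufficiently many disjoint arcs, each joining two different segments, there are $m$ parallel ones. The bound depends only on $d$ and $m$.*

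*Proof.* Keep only arcs between two fixed segments, and contract each of these segments to a point. By Euler's formula, all but boundedly many faces are discs bounded by two arcs. Take a long run of consecutive such faces. ∎

**Graph minors.** We use three known theorems. The *adhesion* of a decomposition is the largest size of an intersection of adjacent bags.

**Theorem 3.4** (Robertson and Seymour [22]). *Let $x_1,\dots,x_m$ be cyclically ordered vertices of a graph. Suppose that no two complementary intervals are joined by more than $c$ disjoint paths. Then the graph has a path decomposition $(W_1,\dots,W_m)$ with $x_i\in W_i$ whose adhesion is bounded in terms of $c$.*

**Theorem 3.5** (Eppstein [7]). *If a fixed apex graph is excluded as a minor, then the treewidth of a connected graph is bounded in terms of its radius.*

**Theorem 3.6** (Dvořák and Thomas [6, Theorem 12 and the remark after it]). *For every apex graph there is a constant $c$ such that each graph excluding it as a minor has a tree decomposition, computable in polynomial time, with the following property. Each bag is the vertex set of a* piece*, which is a supergraph of the subgraph induced by the bag in which all intersections with adjacent bags are cliques. A piece consists of:*

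- *an embedded part, drawn in a closed surface of Euler genus at most $c$ so that every triangle bounds a face that is a disc;*
- *at most $c$ disjoint vortices;*
- *at most $c$ apices, adjacent only to apices and vertices of vortices.*

*Each vortex is a graph that shares with the embedded part exactly the vertices $v_1,\dots,v_s$ lying, in this order, on the boundary of a disc. These discs are pairwise disjoint and otherwise avoid the drawing. The vortex has a path decomposition with $s$ bags of size at most $c$, the $i$-th of which contains $v_i$.*

**Tables.** A *context* for $A\subseteq V(G)$ is a pair $(Y,Q)$, where $Y\subseteq N(A)$ and $Q$ is a graph meeting $N[A]$ exactly in $N(A)\setminus Y$. A set $S\subseteq A$ *fits* this context if $(G\langle A\rangle-Y-S)\cup Q$ is planar. A *table* for $A$ is a family of subsets of $A$ that contains a minimum-weight fitting set for every context that has a fitting set.

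Two graphs with the same labelled boundary vertices are *equivalent* if gluing any graph to them gives two planar or two non-planar graphs. Since planarity is MSO-definable, there are finitely many equivalence classes for each boundary size [5]. We fix a representative of each class.

**Observation 3.7.**

1. *In a solution $S$, the set $S\cap A$ can be replaced by a member of any table for $A$ without increasing the weight.*
2. *Given tables for disjoint sets $A,A'$, the pairwise unions of their members form a table for $A\cup A'$.*
3. *If $|N(A)|$ is bounded, only contexts given by representatives need to be considered. Hence a table can be pruned to bounded size in polynomial time.*

For (1), use the rest of $G-S$ as the context. For (2), make the same exchange twice.

## 4 Constructing certificates

Throughout this section $d$ is fixed, and "bounded" means bounded in terms of $d$.

### 4.1 Framed graphs and certificates

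**Definition 4.1.** A *$d$-frame* consists of:

- a surface $\Sigma$ of complexity at most $d$ with non-empty boundary;
- points $T=\{t_1,\dots,t_q\}\subseteq\partial\Sigma$, numbered cuff by cuff in cyclic order;
- *windows* $V_1,\dots,V_q\subseteq T$ of size at most $d$, such that $t_i\in V_i$ and each point occurs in consecutive windows;
- *chords*, which are arcs between points of $T$ with pairwise disjoint interiors in $\Sigma\setminus\partial\Sigma$.

The *frame graph* $F$ on $T$ has a clique on each $V_i$, and a clique on $V_i\cup V_j$ for each chord $t_it_j$.

A graph is *$d$-framed* if it is given as $G_0\cup G_1$ with $V(G_0)\cap V(G_1)=T$, where:

- $G_0$ is drawn in $\Sigma$ and meets the boundary and the chords only in $T$;
- $G_1[T]\subseteq F$, and the neighborhood of each component of $G_1-T$ is a clique of $F$.

**Observation 4.2.** *Let $\Lambda$ be a graph in which consecutive points of each cuff, and the ends of each chord, are joined by internally disjoint paths with no inner vertex in $T$. After adding $F$ and all edges $t_it_{i+1}$, the treewidth is bounded in terms of $d$ and the treewidth of $\Lambda$.*

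*Proof.* Add the ends of each path to all bags containing one of its inner vertices. Then replace each $t_i$ by $V_i$. Finally, add the first and last window of each cuff to all bags. ∎

By Lemma 3.2, the union of the boundary and the chords has bounded treewidth. Hence so does $F$.

Fix a weighted $d$-framed graph $G$, together with a table for each component of $G_1-T$. We prepare it in two steps.

*Triangulating.* By adding *new* vertices of weight zero, extend $G_0$ to a simplicial triangulation $\Theta$ of $\Sigma$ such that $G_0$ is an induced subgraph and every triangle has a new vertex. To do so, turn each chord into a path of length two and each cuff into a cycle, make the drawing cellular with further paths, and put a ring of new vertices and a center into every face.

A new boundary vertex joins $T$. Its window consists of itself and the window of the preceding old point. The optimum does not change, and from now on $G=\Theta\cup G_1$. Let $C_0\subseteq\Theta$ be the union of the cuffs and chords. Every vertex of $C_0$ is in $T$ or adjacent to $T$ in $C_0$.

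*Grouping.* Order $T$ so that each vertex has boundedly many later neighbors in $F$. Let $N_i$ consist of $t_i$ and its later neighbors. Assign each edge of $G_1[T]$ and each component of $G_1-T$ to the first vertex of its clique, or to $t_1$ if that clique is empty. Let $A_i$ be the union of the components assigned to $t_i$. Since $N(A_i)\subseteq N_i$, Observation 3.7 gives a table $\mathcal S_i$ for $A_i$ of bounded size.

A *map* is a simple graph $C$ drawn in a surface so that it contains the boundary and all faces are open discs. A *corner* is an occurrence of a vertex on a facial walk. A *filling* of $C$ is a graph drawn in the same surface whose intersection with $C$ is $V(C)$.

The *standard filling* places in each face with $\ell$ corners a wheel with $3\ell$ rim vertices. It joins each corner to its own three consecutive rim vertices.

**Definition 4.3.** A *certificate* consists of a map $C$ on a surface $\Sigma^*$ with $\partial\Sigma^*=\partial\Sigma$, a graph homomorphism $\varphi\colon C\to\Theta$ that is the identity on the boundary, a set $D\subseteq V(C)$, and sets $S_i\in\mathcal S_i$. Let $M_0$ be the standard filling minus $D$, and let $M_1=G_1-D-\bigcup_iS_i$. We require:

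- **(C1)** $\varphi$ maps every facial walk to a contractible closed walk in $\Sigma$;
- **(C2)** the *model* $M=M_0\cup M_1$ is planar.

The *cost* of the certificate is $\sum_{v\in D}w(\varphi(v))+\sum_iw(S_i)$.

Note that the edges of $C$ do not belong to the model. Call a filling *full* if in each face it consists of a wheel and of edges from distinct rim vertices to corners, drawn outside the wheel, with at least one edge at each corner whose vertex is not in $D$.

**Lemma 4.4.** *If $(\Phi-D)\cup M_1$ is planar for one full filling $\Phi$, then it is planar for every filling.*

*Proof.* Consider one wheel in a planar embedding. Anything else on the hub's side of the rim lies in one triangle of the wheel. It is attached to at most two consecutive rim vertices and can be moved across the rim. So we may assume that the rim bounds a disc containing only the hub and its spokes.

Draw the desired content of the face in this disc, omitting edges to $D$. Let the edges meant for a corner end at a rim vertex adjacent to that corner. Delete the rim edges and contract the edges between the rim and the corners. Repeat for all faces. ∎

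### 4.2 From certificates to solutions

**Lemma 4.5.** *For every certificate, $S=\varphi(D)\cup\bigcup_iS_i$ is a solution of $G$, of weight at most the cost.*

*Proof.* The weight bound is immediate. By (C1) and relative simplicial approximation [25], we can triangulate the faces of $C$, without subdividing $C$, so that $\varphi$ extends to a simplicial map from the resulting triangulation $\Theta^*$ to $\Theta$. This map may collapse edges.

The graph of $\Theta^*$ becomes a filling when the edges of $C$ are pushed into faces. So $P=(\Theta^*-D)\cup M_1$ is planar by Lemma 4.4. Extend $\varphi$ by the identity on $M_1$. For $v\notin S$, the whole fiber $\varphi^{-1}(v)$ lies in $P$. All sums and boundaries below are taken modulo 2.

**Claim.** *There are sets $\tau(v)\subseteq\varphi^{-1}(v)$ of odd size, for $v\notin S$, such that for each edge $uv$ of $G-S$ the sum $\tau(u)+\tau(v)$ is the boundary of an edge set of $P[\varphi^{-1}(\{u,v\})]$.*

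*Proof of the claim.* For a triangle $\Delta$ of $\Theta$ and a vertex $v$ of $\Delta$, let $\tau(v,\Delta)$ be the sum, over all triangles of $\Theta^*$ mapped onto $\Delta$, of their vertex above $v$.

Fix an edge $vu$ of $\Theta$. For every pair consisting of an edge of $\Theta^*$ mapped onto $vu$ and a triangle containing it, take the end of the edge above $v$, and add up these ends. Interior edges of $\Theta^*$ lie in two triangles. So the sum is $0$ if $vu$ is an interior edge, and $v$ if it is a boundary edge.

Now count by triangles. Those mapped onto a triangle $\Delta\supseteq vu$ contribute $\tau(v,\Delta)$. A triangle with images $v,u,u$ contributes $0$. A triangle with images $v,v,u$ contributes the boundary of an edge inside $\varphi^{-1}(v)$. Going around $v$, we see that all $\tau(v,\Delta)$ agree up to boundaries inside the fiber. If $v\in T$, they also agree with $v$.

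In particular, the number of triangles mapped onto $\Delta$ has the same parity for adjacent $\Delta$ and is odd at the boundary. So it is always odd. Put $\tau(v)=\{v\}$ for $v\in V(G_1)$, and $\tau(v)=\tau(v,\Delta)$ for an arbitrary $\Delta\ni v$ otherwise. For an edge $uv$ of a triangle $\Delta$, the sum $\tau(u,\Delta)+\tau(v,\Delta)$ is the boundary of a sum of edges above $uv$. For an edge of $G_1$, use the edge itself. ◇

Suppose $G-S$ contains a subdivision of $K\in\{K_5,K_{3,3}\}$. Embed $P$, without parallel edges, using straight segments and vertices in general position. For each edge $e=xy$ of $K$, consider a sum $\alpha_e$ of segments that has boundary $\tau(x)+\tau(y)$ and uses only vertices above the path representing $e$. Let $\nu$ be the parity of the total number of crossings between $\alpha_e$ and $\alpha_f$, over all pairs of disjoint edges $e,f$ of $K$.

The value $\nu$ does not depend on the choice of the $\alpha_e$. Indeed, the edges of $K$ disjoint from $e$ form a cycle, so the sum of their $\alpha_f$ has no boundary. The difference of two choices of $\alpha_e$ has no boundary either, and two such sums on disjoint vertex sets cross evenly.

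By the claim we can choose all $\alpha_e$ inside $P$, which gives $\nu=0$. As the sets $\tau(x)$ have odd size, we can also let $\alpha_{xy}$ consist of all segments between $\tau(x)$ and $\tau(y)$. Then $\nu$ is the sum of the crossing parities of an odd number of straight-line drawings of $K$, one for each choice of a point from every $\tau(x)$. In each such drawing, disjoint edges cross an odd number of times in total [14]. Thus $\nu=1$, a contradiction. ∎

### 4.3 Twisted vertices

In this subsection $M=M_0\cup M_1$ is any *planar* $d$-framed graph. A vertex $u$ of $M_0-T$ is *twisted* if $M$ has two cycles $Z_1,Z_2$ that meet only in $u$ and whose edges alternate in the rotation of $u$ in $\Sigma$. The next lemma, a relative of the two paths theorem, explains this definition.

**Lemma 4.6.** *Let $\sigma$ be a cyclic order of the edges at a vertex $u$ of a loopless planar multigraph $H$. If no two cycles meeting only in $u$ alternate in $\sigma$, then $H$ has a planar embedding with rotation $\sigma$ at $u$.*

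*Proof.* We use induction on $|V(H)|$. Suppose first that $H-u$ has a separator $W$ of size at most one, and choose it smallest. Components of $H-u-W$ with no edge to $u$ can be removed and reinserted afterwards, so assume there are none.

Group the edges at $u$ by the component they lead to, with the edges to $W$ as one more group. No two groups alternate, so at least two groups are intervals of $\sigma$. One of these belongs to a component $A$.

If $W=\emptyset$, embed $H[A\cup\{u\}]$ and $H-A$ by induction and insert one into the other at $u$. If $W=\{x\}$, consider $H\langle A\rangle$ and $H-A$. Add to each an edge $ux$ in the place of the missing interval. The added edge stands for a path on the other side, so induction applies to both graphs. Glue the two embeddings along the added edges.

Now suppose there is no such separator. Then parallel edges at $u$ are consecutive in $\sigma$, so we may discard duplicates. We may also assume that $u$ has degree at least four. In a planar embedding, the neighbors of $u$ lie on a facial cycle of the 2-connected graph $H-u$. If two of them were consecutive on this cycle but not in $\sigma$, we would obtain two alternating cycles. So this embedding has rotation $\sigma$. ∎

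Fix a set of twisted vertices and call them *joints*. The *distance* between two joints is the least number of joints on a path of $M_0$ between them, minus one. For a joint $u$ and $r\ge1$, let $B(u,r)$ be the set of vertices reachable from $u$ in $M_0$ by a path with at most $r$ joints. Its neighbors in $M_0$ are the joints at distance $r$. Adding them gives $B[u,r]$.

**Proposition 4.7.** *There is $h=h(d)$ such that for no joint $v$ is $M_0[B(v,h)]$ drawn in a disc in $\Sigma\setminus\partial\Sigma$.*

The rest of this subsection proves the proposition. We first subdivide every edge of $M_0$ once.

For each joint $u$ fix the cycles $Z_1,Z_2$. A *fan* at $u$ consists of four paths that start with the four edges of $Z_1\cup Z_2$ at $u$ and are otherwise disjoint. A cycle of $M_0$ *encloses* a vertex if it bounds a disc in $\Sigma\setminus\partial\Sigma$ with that vertex in its interior.

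**Lemma 4.8.** *Let $u$ be a joint.*

1. *Neither $Z_1$ nor $Z_2$ is a cycle of $M_0$ lying in a disc in $\Sigma\setminus\partial\Sigma$.*
2. *Let $H$ be a plane minor of $M$ in which $u$ is its own branch set and keeps its edges and its rotation from $\Sigma$. Then $H$ has no fan from $u$ to a cycle that encloses $u$.*
3. *No cycle of $M_0$ encloses $u$.*

*Proof.* (1) Otherwise the other cycle would join the inside of this cycle to the outside without meeting it again.

(2) Otherwise $H$ contains a subdivided wheel with hub $u$ and four spokes. A wheel has a unique embedding, so the four edges have their order from $\Sigma$ in every planar embedding of $M$. Then $Z_1$ and $Z_2$ cross exactly once in the plane, which is impossible.

(3) By (1), both $Z_i$ leave the closed disc bounded by such a cycle. This gives a fan to the cycle, contrary to (2). ∎

**Patches and cones.** A *patch* is a connected induced subgraph $K$ of $M_0$ that contains a joint, lies in a disc in $\Sigma\setminus\partial\Sigma$, and has only joints as neighbors. We regard it as a plane graph.

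A *tip* is a vertex of $K$ with a neighbor outside $K$. Tips are subdivision vertices, with one neighbor in $K$ and one outside. By Lemma 4.8(3), the outside neighbors lie in the outer face of $K$. Filling the bounded faces of $K$ and thickening slightly therefore gives a disc $\Delta_K$ whose boundary meets $K$ exactly in the tips. This orders the tips cyclically. By Lemma 4.8(1), each joint of $K$ has a fan in $K$ ending at tips.

For a joint $u$ of $K$, let $\delta(u)$ be its distance to $N(K)$. For $1\le r<\delta(u)$, the set $B[u,r]$ lies in $K$ and contains no tip. A *$(u,r)$-cone* is a component of $K-B[u,r]$ that contains a tip. Its *depth* is $\delta(u)-r$, and its *roots* are its neighbors in $K$. Cones have three basic properties.

- A cone has at most two roots. This follows from Observation 3.1 and Lemma 4.8(3), as each root is a joint adjacent to the cone and to $B(u,r)$.
- A cone and its complement in $K$ are connected, so its tips form an interval.
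- Each $(u,r+1)$-cone lies, together with its roots, in a $(u,r)$-cone.

**Lemma 4.9.** *If $r+10<\delta(u)$, then every $(u,r)$-cone contains at least two $(u,r+10)$-cones.*

*Proof.* Otherwise there are cones $X_0\supset\dots\supset X_{10}$, where $X_i$ is a $(u,r+i)$-cone, such that $X_0\setminus X_{10}$ has no tip. Let $R_i$ be the set of roots of $X_i$.

For $j<i<\ell$, the set $I_{j,\ell}=X_j\setminus(X_\ell\cup R_\ell)$ contains $R_i$. All its neighbors in $M$ lie in $R_j\cup R_\ell$. A fan at a vertex of $R_i$ must leave $I_{j,\ell}$. So $|R_j|=|R_\ell|=2$, and the four paths leave through these four vertices.

Apply this with $(j,i,\ell)=(0,9,10)$. We get two disjoint paths $P,P'$ from $R_0$ to $R_8$, each meeting $R_0,\dots,R_8$ once and in this order. Denote their ends by $p_0,p_8$ and $p'_0,p'_8$. The fans for $(0,1,2)$, $(3,4,5)$, and $(6,7,8)$ contain three disjoint paths from $P$ to $P'$. We obtain a ladder with three rungs inside $I_{0,8}\cup R_0\cup R_8$.

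The four ends are joints, so they lie on the outer face of $K$. Join them to an auxiliary vertex in that face, which orders them cyclically. Two disjoint paths of $K$ cannot join the two opposite pairs. The pairs $p_0p_8,p'_0p'_8$ are joined disjointly by $P,P'$. The pairs $p_0p'_0,p_8p'_8$ are joined disjointly through $B(u,r)$ and $X_8$. So the opposite pairs are $p_0p'_8$ and $p'_0p_8$.

Now take the cycles $Z_1,Z_2$ of a joint in $R_4$. Their fan reaches the four ends in the same cyclic order. The remainders of the two cycles are therefore disjoint paths joining the opposite pairs. They avoid $I_{0,8}$, since otherwise one of the cycles would lie in $K$. Together with the ladder they form a subdivision of $K_{3,3}$ in the planar graph $M$, a contradiction. ∎

**Lemma 4.10.** *If $\delta(u)>11$, there is a fan at $u$ in $K$ ending at tips of four distinct $(u,11)$-cones.*

*Proof.* Take a fan ending at tips. Suppose two of its paths end in the same $(u,11)$-cone $X'$, which lies in the $(u,1)$-cone $X$. These two paths contain all roots of $X$ and $X'$, so the other two avoid $X$.

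By Lemma 4.9, $X$ contains another $(u,11)$-cone. Walk within $X$ from a tip of that cone until one of the two paths is met, and reroute that path to this tip. Treat the other two paths in the same way if necessary. ∎

**Lemma 4.11.** *Suppose $K$ has at most four neighbors, and lies together with its edges to them in a disc in $\Sigma\setminus\partial\Sigma$. Then $\delta(u)\le32$ for every joint $u$ of $K$.*

*Proof.* Otherwise Lemmas 4.9 and 4.10 give sixteen $(u,31)$-cones. Each contains a joint, namely a root of a $(u,32)$-cone. Three of them are adjacent to the same neighbor of $K$, and all are adjacent to $B[u,31]$. By Observation 3.1 one is enclosed, contrary to Lemma 4.8(3). ∎

**The outside of a ball.** Suppose that Proposition 4.7 fails for a joint $v$, a large $h$, and a disc $\Delta$. From now on let $K$ be the patch induced by $B(v,h-33)$. We may assume $\Delta_K\subseteq\Delta$. Put $\Omega=N(K)$ and $Y=M-K$.

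**Lemma 4.12.** *For any two complementary intervals $I,I'$ of tips, the number of disjoint paths from $I$ to $I'$ with all inner vertices in $Y$ is bounded, independently of $h$.*

*Proof.* Follow each path from $I$ until it first meets $T$ or $I'$. This gives disjoint arcs in $M_0$ on the surface obtained by removing the interior of $\Delta_K$. Cut $\partial\Delta_K$ into two segments according to $I,I'$. Cut each cuff of $\Sigma$ between its last and first point. By Lemma 3.3 it suffices to bound the size of a parallel family $Q_1,\dots,Q_m$. Let $\Pi$ be its rectangle.

*Case 1: the arcs end in $T$.* Let $t_i,\dots,t_j$ be the points on the far end of $\Pi$. In each of the $m-2$ paths that start with an inner arc, replace every passage through $M_1$ between two vertices of $T$ by an edge of $F$.

Each such path has to leave $\Pi$. It can do so only by an edge $t_at_b$ of $F$ with $i<a<j$ and $b\notin[i,j]$. Suppose neither end is in $V_i\cup V_j$. Then all windows containing $t_a$ have indices strictly between $i$ and $j$, and all windows containing $t_b$ have indices outside $[i,j]$. No chord leaves $\Pi$, so $t_at_b$ is not an edge of $F$. Hence each path meets $V_i\cup V_j$, and $m\le2d+2$.

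*Case 2: the arcs end in $I'$.* We show that $m=7$ is impossible. Let $x_j\in\Omega$ be the second vertex of $Q_j$. The union of $\Delta_K$ and $\Pi$ becomes a disc when a thin strip along either end of $\Pi$ is removed.

Let $W$ be a component of $Y-\Omega$ that meets $Q_3\cup Q_4\cup Q_5$. Suppose $N[W]$ meets $Q_1\cup Q_7$. By symmetry, there is then a path in $\Pi$ from $Q_1$ to $Q_3$ that avoids $K$ and $x_2$. Together with initial parts of $Q_1,Q_3$ and a path in $K$, it encloses the joint $x_2$. This is impossible, so $N[W]$ lies in the interior of $\Pi$.

Each neighbor of $W$ is a joint adjacent to a tip on an end of $\Pi$. By Observation 3.1 and Lemma 4.8(3), there are at most two for each end. If $W$ contains a joint, it is a patch, and Lemma 4.11 shows that all its joints are within distance 32 of $\Omega$.

Consequently $Q_3,Q_4,Q_5$ lie in $B(v,h)$, and hence in $\Delta$. Since $\Sigma$ has a boundary, a simple closed curve bounds at most one disc. So the rectangle between $Q_3$ and $Q_5$ lies in $\Delta$. Thus $x_4$ lies in a bounded face of the plane graph $K\cup Q_3\cup Q_5$, contrary to Lemma 4.8(3). ∎

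*Proof of Proposition 4.7.* Number the tips $1,\dots,m$ in cyclic order. Apply Theorem 3.4 to $Y$ with the tips attached, and contract each tip into its outside neighbor. We get a path decomposition $(W_1,\dots,W_m)$ of $Y$ of bounded adhesion $c$, in which $W_i$ contains the outside neighbor of tip $i$.

By Lemma 4.10, some $(v,11)$-cone avoids tips $1$ and $m$. We work inside this cone. The *bags of a cone* are the bags of its tips. A connected subgraph of $Y$ *spans* a cone if it meets a bag before and a bag after all bags of the cone.

*Step 1: stabilizing.* Let $\lambda(X)$ be the largest number of disjoint paths that span the cone $X$. Let $\mu(X)$ be the number of single vertices that span it. Both numbers are at most $c$, and neither decreases when we pass to a cone inside $X$.

While possible, pass to a cone inside the current one that has larger $\lambda+\mu$ and loses at most $100(c+1)$ in depth. When this stops, fix a family $\mathcal L$ of $\lambda$ disjoint spanning paths with fewest vertices. Each member is either a single vertex, called a *pin*, or contains no spanning vertex.

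The components of $Y-\bigcup\mathcal L$ are called *bridges*. A cone is *attached* to $L\in\mathcal L$ if one of its tips is joined to $L$ by an edge or by a path through a bridge. While possible, pass to a cone inside the current one that is attached to fewer members of $\mathcal L$ and loses at most 100 in depth. This happens at most $c$ times.

Let $X$ be the final cone. The total loss is bounded, so $X$ has depth above 100 if $h$ is large enough. Call a cone *large* if it lies in $X$ and its depth is at least that of $X$ minus 100. We have achieved:

- **(a)** No large cone is spanned by $|\mathcal L|+1$ disjoint paths. In particular, no bridge spans a large cone.
- **(b)** The only vertices that span a large cone are the pins.
- **(c)** All large cones are attached to the same set $\mathcal L'\subseteq\mathcal L$.

*Step 2: choosing a joint.* Say $X$ is a $(u_0,r)$-cone. By Lemma 4.9 it contains three $(u_0,r+20)$-cones $X^-,X^\circ,X^+$, in this order. Let $u$ be a root of a $(u_0,r+33)$-cone inside $X^\circ$. Then $B[u,12]\subseteq X^\circ$.

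Call the $(u,12)$-cones *ports*. One port $P_0$ contains $K-X^\circ$. The others, $P_1,\dots,P_s$ in order, lie in $X^\circ$, and $s\ge3$. Each of the cones
$$X^-,\ P_1,\ \dots,\ P_s,\ X^+$$
has lost at most 45 in depth. By Lemma 4.9 it contains seven disjoint large cones.

For each cone in this list and each $L\in\mathcal L'$, choose an *attachment path* to $L$ from the fourth of its seven cones. By (a), its inner vertices occur only in bags from the third to the fifth of these cones. If $L$ is not a pin, then by (b) its end on $L$ occurs only in bags from the second to the sixth. So attachment paths of different listed cones can meet only in pins.

Let $K'$ be obtained from $K$ by contracting every port to a vertex. Any of the edges $P_0P_1,\dots,P_{s-1}P_s,P_sP_0$ can be added along $\partial\Delta_K$. The result is plane and has all ports on its outer face.

Every joint $x\in B[u,1]$ has a fan in $K'$ to four distinct ports. Indeed, each port lies in a single $(x,11)$-cone, so the paths given by Lemma 4.10 end in distinct ports. A path that passes through a port uses both its roots, so no port meets two of the paths.

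*Step 3: $\mathcal L'$ is empty or consists of one pin.* Suppose $L\in\mathcal L'$ is not a pin. We claim that the ends of the attachment paths occur along $L$ in the order of the list. Otherwise, up to symmetry, there are ends $y,y',y''$ in list order such that $y''$ lies between $y$ and $y'$ on $L$. Some large cone comes after all bags containing $y$ or $y'$, and before all bags containing $y''$. Both components of $L-y''$ span this cone, contrary to (a).

Hence $K'$ together with the whole cycle $P_0P_1\dots P_sP_0$ is a minor of $M$. This cycle encloses $u$, contrary to Lemma 4.8(2).

If $\mathcal L'$ contained two pins, then these pins and $B[u,12]$ would form one side of a $K_{3,3}$ minor, with $P_1,P_2,P_3$ on the other side. So $\mathcal L'$ has at most one member. If there is one, call it $z$. Otherwise ignore $z$ below.

*Step 4: $u$ is not twisted.* By (a), a bridge adjacent to $P_i$ with $i\ge1$ is adjacent to at most one other port, and that port is next to $P_i$ in the cyclic order. Let $H$ be $K'$ with an edge between each two ports that are adjacent to a common bridge. This is a plane minor of $M$.

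By Lemma 4.8(2), no cycle of $H$ encloses a joint of $B[u,1]$. By Observation 3.1, each component of $H-B[u,1]$ therefore has at most two neighbors. Let $H^+$ be the plane graph obtained by placing $z$ in the outer face of $H$ and joining it to all ports.

Define $\pi\colon V(M)\to V(H^+)$ as follows. It contracts the ports, and fixes $z$ and the other vertices of $K$. A bridge adjacent to some $P_i$ with $i\ge1$ is sent to one such port. Everything else is sent to $P_0$. By (c) and Step 3, $\pi$ maps every edge to an edge or a vertex.

For each component $Q$ of $H-B[u,1]$, the set $\pi^{-1}(Q)$ has at most three neighbors in $M$, namely two joints and $z$. None of them is $u$. A cycle through $u$ that meets this set uses two of its neighbors. So at most one of the cycles $Z_1,Z_2$ of $u$ meets it.

Thus $\pi(Z_1)$ and $\pi(Z_2)$ are closed walks in a plane graph that share only $u$. Each passes through $u$ once, and they alternate there. This contradicts the Jordan curve theorem. ∎

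### 4.4 From solutions to certificates

For a map $C$, let $\Lambda(C)$ be the incidence graph of the cells (vertices, edges, and triangles) of its barycentric subdivision. It is drawn in the same surface as $C$.

**Lemma 4.13.** *There is a certificate whose cost is the minimum weight of a solution, such that $C_0\subseteq C\subseteq\Theta$, the map $\varphi$ is the inclusion, and $\Lambda(C)$ has bounded treewidth.*

*Proof.* Take an optimal solution $S$ that contains all new vertices. By Observation 3.7 we may assume that $S_i=S\cap A_i$ belongs to $\mathcal S_i$ for all $i$. Put $D=S\cap V(\Theta)$.

The map $C=\Theta$ gives a certificate. Indeed, each triangle has at most two corners outside $D$, and if there are two, they are adjacent in $G-S$. So its wheel can be added to a planar embedding of $G-S$.

Among all spanning maps $C$ with $C_0\subseteq C\subseteq\Theta$ whose model $M$ is planar, choose one with fewest edges. Condition (C1) holds automatically. The model is framed, with the vertices of $T\cap D$ kept as isolated points. Let the *joints* be the vertices of $C$ outside $D\cup V(C_0)$ that are incident with at least two faces.

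If an edge $e\notin E(C_0)$ has distinct faces $f,f'$ on its sides, then $C-e$ is a map. By minimality and Lemma 4.4, no full filling of $C-e$ gives a planar graph. We use this twice.

**Claim.** *Every joint $u$ is twisted.*

*Proof of the claim.* Otherwise Lemma 4.6 gives a planar embedding of $M$ in which $u$ has its rotation from $\Sigma$. Choose an edge $e$ at $u$ between distinct faces $f,f'$. Let $a_3,a_2,a_1,a'_1,a'_2,a'_3$ be the consecutive neighbors of $u$ in the two corners beside $e$.

Replace the paths $a_1ua'_1$ and $a_2ua'_2$ by edges, and add an edge $a_3a'_3$ alongside $a_3ua'_3$. This creates no crossing in $M$, either in the plane or in $\Sigma$. Delete the rim edges at $a_2$ and $a'_2$, and contract the path between the two hubs through $a_2a'_2$. The two wheels merge into one, and $u$ stays adjacent to its rim. We obtain a full filling of $C-e$ that gives a planar graph, a contradiction. ◇

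**Claim.** *If distinct faces $f,f'$ share an edge $e\notin E(C_0)$, then their wheels lie in the same component of $M$.*

*Proof of the claim.* Otherwise embed the two components separately. As in Lemma 4.4, let each of the two rims bound a disc containing only its hub and spokes. Choose the outer faces to contain the rim edges facing $e$. Replace these two edges by two edges between the rims, reflecting one component if necessary. Then join the hubs and contract that edge. Again we obtain a full filling of $C-e$ that gives a planar graph. ◇

Suppose $\Lambda(C)$ has very large treewidth. By Lemma 3.2 there are a face $f$ of $C$ and a disc in $\Sigma\setminus\partial\Sigma$ that contains all closed faces within any prescribed distance of $f$ in $\Lambda(C)$. We may also assume that these faces avoid $C_0$, because all of $C_0$ is close to $T$.

The face $f$ shares an edge with another face. By the second claim, a path of $M$ leads from its wheel to another wheel. So $f$ is incident with a joint $v$. A path of $M_0$ that avoids $C_0$ can change faces only at joints. Hence $B(v,h)$ lies in the closed faces within distance $O(h)$ of $f$, and so in the disc. This contradicts Proposition 4.7. ∎

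## 5 Solving vertex planarization

### 5.1 Dynamic programming over certificates

**Theorem 5.1.** *For each fixed $d$, an optimal solution of a weighted $d$-framed graph can be computed in polynomial time, given a table for each component of $G_1-T$.*

We need a general optimization lemma and a local way of checking (C1).

**Lemma 5.2.** *Fix an integer $b$ and an MSO sentence $\psi$ over a finite relational signature. Let $\mathfrak B$ be a given structure with non-negative costs on its elements. Consider all structures $\mathfrak A$ of treewidth at most $b$ that satisfy $\psi$, and all homomorphisms $g\colon\mathfrak A\to\mathfrak B$. In polynomial time one can compute the image of a pair $(\mathfrak A,g)$ minimizing $\sum_{a\in\mathfrak A}\mathrm{cost}(g(a))$.*

*Proof.* Structures of treewidth at most $b$ are built from structures on at most $b+1$ labelled elements by gluing along labels and forgetting labels. A finite tree automaton decides $\psi$ on such expressions [5].

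A *state* consists of an automaton state and the images of the labelled elements. There are polynomially many states. Charge each element when its label is forgotten. The least cost of reaching a state is then a minimum of sums of such costs and non-negative constants. Knuth's generalization of Dijkstra's algorithm [16] solves these recurrences. The image is read off from the states used in an optimal derivation. ∎

Cut $\Sigma$ into a disc along $m\le d$ disjoint arcs that avoid the vertices of $\Theta$ and meet its edges polynomially many times. Recording the crossings assigns to each walk $Q$ an element $\omega(Q)$ of the free group on $m$ generators. A closed walk is contractible exactly when $\omega(Q)=1$.

**Lemma 5.3.** *In polynomial time one can compute a set $\mathcal W$ that contains $\omega(Q)$ for every initial part $Q$ of a facial walk of every map $C\subseteq\Theta$.*

*Proof.* Such a walk can be pushed into its face, where it becomes a simple curve with polynomially many crossings. Unless it crosses nothing, it consists, in the cut-open disc, of two end pieces and disjoint strands between the $2m$ copies of the arcs. Split these copies at the points where the end pieces start. This gives at most $2m+2$ segments.

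If a strand has both ends on one segment, an innermost such strand can be pushed across the segment without changing $\omega$. So assume there is none. The crossing sequence is then determined by the arrangement of the segments and the number of strands between each two of them. There are polynomially many possibilities. Enumerate them and trace each one. ∎

*Proof of Theorem 5.1.* Consider certificates together with a label $\gamma(\kappa)\in\mathcal W$ for each corner $\kappa$. We require $\gamma(\kappa')=\gamma(\kappa)\,\omega(\varphi(e))$ whenever $\kappa'$ follows $\kappa$ along an edge $e$ of a face. Such labels imply (C1). By Lemma 5.3 they exist for the certificate of Lemma 4.13.

For $S_i\in\mathcal S_i$, consider $G\langle A_i\rangle-S_i$ together with the edges assigned to $t_i$, with boundary $N_i$. Its *type* lists the equivalence classes obtained by deleting each subset of $N_i$. There are boundedly many types. They can be computed by planarity tests against the representatives.

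Encode a certificate by the structure $\mathfrak A$ consisting of $\Lambda(C)$ and the following relations:

- marks for the kind of each cell, for $D$, for $t_1$ and $t_q$, and for the type at each $t_i$;
- pointers from each $t_i$ to $t_{i+1}$, to its successor on the cuff, and to each member of $N_i$.

For the certificate of Lemma 4.13, this structure has bounded treewidth by Observation 4.2.

Let $\psi$ say that the cells form the barycentric subdivision of a map, that its boundary vertices form one pointer path between the two end marks, that each required pointer is present exactly once, that the boundary edges agree with the cuff pointers, and that the model is planar. The last condition is expressible in MSO. Replacing the graph assigned to each $t_i$ by the representative given by its type preserves planarity, and the resulting graph is definable in $\mathfrak A$ using boundedly many copies of each element.

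The remaining data are values from a domain of polynomial size: $\varphi(v)$ at each vertex, $\gamma(\kappa)$ at each corner, and $S_i$ at each $t_i$. Every condition on them concerns a mark, a pointer, or the cells of two adjacent triangles. Let each cell also store its marks and copies of the boundedly many nearby values that it needs. Then the valid assignments are the homomorphisms to a structure $\mathfrak B$ of polynomial size. The pointer constraints force the $i$-th vertex of the pointer path to be $t_i$, so the boundary is copied exactly once.

Apply Lemma 5.2, and read $\varphi(D)\cup\bigcup_iS_i$ from the image. This set is a solution by Lemma 4.5. It is optimal by Lemma 4.13. ∎

### 5.2 Confining the non-planar parts

Let $G$ exclude $\Gamma^0_k,\dots,\Gamma^3_k$ as minors. From now on "bounded" and "large" refer to $k$.

We may assume that $G$ is 2-connected. Indeed, consider an end block with cut vertex $x$. Let $\alpha$ be its optimum when $x$ is deleted for free, and $\beta$ its optimum when $x$ is undeletable. Remove the block except for $x$, and change the weight of $x$ to $w(x)+\alpha-\beta$. If this is negative, put $x$ into the solution and give it weight zero.

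By Tutte's decomposition (see [10]), $G$ has a rooted tree decomposition of adhesion two whose torsos are triangles or 3-connected. Let $H$ be a 3-connected torso. Each component of $G-V(H)$ has as its neighborhood the two ends of an edge of $H$. Each edge of $H$ is an edge of $G$ or has such a component.

A *2-flap* is the union of all components of $G-V(H)$ that belong to one edge of $H$. A *3-flap* is a non-empty union $A$ of components of $G-X$, each meeting $V(H)$, where $X\subseteq V(H)$ has size three and $V(H)\not\subseteq A\cup X$. In this situation every component of $G-X$ that meets $V(H)$ is adjacent to all of $X$, since $H$ is 3-connected.

A flap $A$ is *flat* if $G\langle A\rangle$ can be drawn in a disc with $N(A)$ on the boundary. Equivalently, it stays planar when a vertex adjacent to all of $N(A)$ is added.

Choose an inclusion-minimal set $R\subseteq V(H)$ that:

- contains the two vertices that $H$ shares with its parent, if it has one;
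- contains $N(A)$ for every non-flat 2-flap $A$;
- meets every non-flat 3-flap.

This takes polynomial time, because a minimal non-flat 3-flap has at most two components. Let $H^+$ arise from $H$ by adding a triangle $Z$ and joining its vertices to all of $R$.

We use the following consequence of Theorem 3.5. The *exterior* of a subgrid $Q$ consists of its border and all grid vertices outside it.

**Observation 5.4.** *If a minor $G'$ of $G$ has a grid as a subgraph, then each large subgrid has a vertex at distance at least four in $G'$ from its exterior.*

Otherwise, contracting the exterior would give a ball of radius three and large treewidth. We call such a vertex *central*.

**Lemma 5.5.** *The graph $G$ has no large grid minor model in which every branch set meets $R$.*

*Proof.* Suppose it does. By passing to a subgrid, we may assume that each branch set has a vertex of $R$ not shared with the parent. Extend the branch sets to a partition of $V(G)$, and let $G'$ be the corresponding contraction. For a subgrid $Q$, let $G[Q]$ be the subgraph induced by its branch sets.

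**Claim.** *For each large subgrid $Q$, the graph $G[Q]$ is non-planar.*

*Proof of the claim.* Take a central branch set $p$ and a vertex $y\in R$ in it that is not shared with the parent. By minimality of $R$, either $y$ is a neighbor of a non-flat 2-flap $A$, or there is a non-flat 3-flap $A$ with $A\cap R=\{y\}$. Put $X=N(A)$. In both cases $A\cup X$ is connected and contains $y$, and $A\cap R\subseteq\{y\}$.

A branch set that meets $A$ but not $X$ lies in $A$, so it must be $p$. But one of the four grid neighbors of $p$ also avoids $X$. It would lie in $A$ too, which is impossible. So $A\cup X$ is covered by the at most three branch sets meeting $X$. These lie within distance two of $p$ in $G'$.

The other branch sets of $Q$ form a connected set $O$. The component of $G-X$ containing $O$ is adjacent to all of $X$. From each vertex of $X$, walk through this component until leaving the branch sets that meet $X$. The walk then stands in $O$, because $p$ is central. So $G[Q]$ has as a minor the graph $G\langle A\rangle$ plus a vertex adjacent to all of $X$, which is non-planar. ◇

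After merging blocks of the grid into single branch sets, we may therefore assume that every branch set induces a non-planar graph.

**Claim.** *Let $Q$ be a large subgrid, and let $a,b$ arise by contracting the blocks next to two opposite sides of $Q$. Then $G[Q]$, together with $a$ and $b$, has a gadget with terminals $a,b$ as a rooted minor.*

*Proof of the claim.* Let $W$ be this graph plus the edge $ab$. Take a Kuratowski subdivision $K$ in a central branch set $p$.

Suppose $K$ is not in the 2-connected component of $W$ containing $ab$. Then a cut vertex $x$ separates $K-x$ from $\{a,b\}\setminus\{x\}$. All branch sets that avoid $x$ remain connected to $\{a,b\}\setminus\{x\}$. So $x$ lies in $p$, and so does the component of $W-x$ containing $K-x$. All neighbors of $p$ in $G$ lie in $G[Q]$, so $x$ is a cut vertex of $G$. This is a contradiction.

Hence there are two disjoint, possibly trivial, paths from $\{a,b\}$ to $K$. Contract them, and contract $K$ so that their ends become distinct vertices of $K_5$ or $K_{3,3}$. The result contains $J_1$, $J_2$, or $J_3$. ◇

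Divide the grid into an array of large blocks. Contract the blocks with two odd coordinates, and apply the claim to the blocks between them. We obtain as a minor a large grid in which every edge is replaced by one of the three gadgets.

Divide this grid into a $(2k-1)\times(2k-1)$ array of blocks. If some block misses one of the kinds of gadget still present, continue inside that block. This happens at most twice. So eventually all blocks contain a gadget of the same kind $J_i$.

Contract the blocks with two odd coordinates. In each block between two of them, choose a path joining them through a copy of $J_i$, which is possible because grids are 2-connected. Contract the rest of this path. We obtain $\Gamma_k^i$ as a minor of $G$, a contradiction. ∎

**Lemma 5.6.** *The graph $H^+$ excludes $\Gamma^0_{k'}$ as a minor, for some bounded $k'$.*

*Proof.* Otherwise take a model for a very large $k'$, and pass to a subgrid whose branch sets avoid $Z$. Since $H$ is a minor of $G$, the branch set $U$ of the universal vertex meets $Z$. So every component of $H[U\setminus Z]$ meets $R$. Every branch set of the subgrid meets $R$ or is adjacent to such a component.

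Contract these branch sets and components, divide the subgrid into large blocks, and choose a central vertex in each block. No component is adjacent to two chosen vertices. Merging each block with a component adjacent to its chosen vertex, where needed, gives a large grid model in $H$ in which all branch sets meet $R$. It lifts to $G$, contrary to Lemma 5.5. ∎

### 5.3 Wrapping up

For each 3-connected torso $H$, apply Theorem 3.6 to $H^+$. Root the decomposition at a bag containing the clique formed by $Z$ and the vertices shared with the parent torso. Delete $Z$ from the bags, and hang the root below a bag of the parent's decomposition that contains the two shared vertices. Each triangle torso forms a single bag.

This gives a tree decomposition of $G$ of bounded adhesion. For a node $t$, let $\chi(t)$ be its bag and $X_t$ its intersection with the parent bag. Let $A_t$ be the set of vertices that occur only in the subtree of $t$.

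**Lemma 5.7.** *For each node $t$ one can present $G\langle A_t\rangle$, with isolated vertices added, as a $d$-framed graph in polynomial time, where $d$ is bounded. Every window contains $X_t$, and every component of $G_1-T$ is a component of $G[A_{t'}]$ for a child $t'$ of $t$.*

*Proof.* Suppose that $|\chi(t)|\le3$, or that the embedded part of the piece has at most four vertices. Then $\chi(t)$ has bounded size. Place it on the boundary of a disc and use it as every window.

Otherwise let $T_0$ consist of $X_t$, the apices, the vertices of the vortices, and their neighbors in the piece. A clique of the piece with a vertex outside $T_0$ contains no apex and no vortex vertex, so it lies in the embedded part. It has at most three vertices: the four facial triangles of a $K_4$ would form the whole surface. Every triangle of this kind bounds a face containing no vortex disc.

Let $A$ be a component of $G[A_t]-\chi(t)$. Its neighborhood $X$ is a clique of the piece. If $X\subseteq T_0$, we put $A$ into $G_1$. Suppose instead that some $x\in X$ is not in $T_0$.

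We claim that $x\notin R$ and $A\cap R=\emptyset$. Recall that $Z$ lies in the root bag of the decomposition of $H^+$, and that $t$ is the highest node containing $x$. If $x\in R$, then $Z\cup\{x\}$ is a clique of the piece. If $A$ meets $R$, then $Z\cup\{x\}$ lies in the intersection of the piece with a child bag, so it is again a clique. Both are impossible.

If $|X|=2$, then $A$ avoids $V(H)$, as $H$ is 3-connected. So $A$ lies in a 2-flap, which is flat because $x\notin R$. Draw all components with neighborhood $X$ alongside the edge on $X$. If $|X|=3$, the components with neighborhood $X$ form a 3-flap that avoids $R$. It is flat, and we draw it in the face bounded by $X$.

Let $G_0$ consist of these flaps and those embedded edges of $G\langle A_t\rangle$ that have an end outside $T_0$. All edges with both ends in $T_0$ go into $G_1$.

It remains to build the frame. Enlarge each vortex disc slightly so that it swallows its boundary vertices. For each such vertex $y$, consider the stretch of the new disc boundary next to $y$.

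- Each embedded edge at $y$ crosses this stretch. Put a dummy point at the crossing.
- Put one more dummy point on the stretch, together with all vertices of the vortex bag of $y$ that have not been placed yet.
- The window of each of these points consists of the point itself and the vortex bag of $y$.

For each embedded vertex $x$ outside the vortices that has a neighbor in a vortex, choose one edge to such a neighbor. Push the disc along this edge until it touches $x$, and let $x$ replace the dummy point. Then remove the interiors of the discs.

Give each embedded vertex of $X_t$ that is not yet on the boundary a small cuff of its own. Place the apices and a dummy point on one further cuff. Each point on these cuffs starts with a window containing only itself. Finally, add $X_t$ and the apices to all windows.

Every embedded edge with both ends in $T_0$ has either been swallowed, in which case its ends share a window, or has become a chord whose end windows contain its ends. So every clique of the piece inside $T_0$ is a clique of $F$, as required. ∎

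*Proof of Theorem 1.1(1).* Working from the leaves to the root, we compute a table for each component $A$ of each $G[A_t]$. By Observation 3.7(3), it suffices to consider boundedly many contexts $(Y,Q)$ of bounded size.

For each of them, take $(G\langle A\rangle-Y)\cup Q$ and make all vertices outside $A$ undeletable. This graph is framed by Lemma 5.7, because $Q$ is attached inside a window. Tables are known for the components coming from children. For the components of $Q-T$, use all subsets. Theorem 5.1 finds a minimum-weight fitting set, or shows that none exists. At the root we have $A=V(G)$ and obtain an optimal solution. ∎

*Proof of Corollary 1.2.* Subdivide each edge by a vertex carrying its weight, and make the original vertices undeletable. The graphs $\Gamma_k^i$ with $k\ge2$ have minimum degree at least three, so subdividing does not create them as minors.

For bounded genus, Theorem 5.1 suffices on its own. Compute an embedding [18] and cut a small hole next to one vertex. ∎

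## 6 Hardness proofs

### 6.1 The four obstructions

*Proof of Theorem 1.1(2).* Since $\Gamma_k^i\subseteq\Gamma_{k+1}^i$, the class $\mathcal G$ contains one of the four families entirely. We reduce from **Vertex cover** on a planar graph $P$, which is NP-hard [9].

For $i\in\{1,2,3\}$, add a copy of $J_i$ in parallel to each edge of $P$, and use unit weights. Every planar multigraph is a minor of a grid, and each gadget contains a path between its terminals. So the resulting graph is a minor of some $\Gamma_k^i$.

Each edge of $P$ forms a non-planar graph with its gadget, so every solution meets this graph. Replacing inner gadget vertices by terminals turns a solution into a vertex cover that is no larger. Conversely, after deleting a vertex cover, each block is a subgraph of $K_4$ or $K_{2,3}$. So the two optima are equal.

For $i=0$, extend each edge of $P$ to a $K_4$ using two new vertices. This preserves planarity. Give all vertices weight one, and add an undeletable universal vertex. The result is a minor of some $\Gamma_k^0$. Each edge of $P$ lies in a $K_5$, so a solution yields a vertex cover as before. Deleting a vertex cover leaves an outerplanar graph plus a universal vertex, which is planar. ∎

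### 6.2 Parameterization by genus

*Proof of Theorem 1.3.* Edge **Multiway cut** on planar graphs is W[1]-hard parameterized by the number $k$ of terminals [17]. Given an instance, subdivide each edge by a vertex carrying its weight. Add a vertex $z$, and a copy of $J_1$ between $z$ and each terminal. Make all vertices undeletable except the subdivision vertices. We have added $O(k)$ edges to a planar graph, so the Euler genus is $O(k)$.

If two terminals remain connected in the original graph, then a gadget and a path between its terminals form a subdivision of $K_5$. Otherwise every block is a gadget or a subgraph of the subdivided planar graph, so what remains is planar. Hence the solutions that avoid undeletable vertices are exactly the multiway cuts. ∎

## 7 Conclusion

We have determined the minor-closed classes on which Weighted vertex planarization is tractable. The algorithm exploits bounded treewidth of a certificate for the solution, which persists when both the treewidth and the planar-treewidth of the input are unbounded. Three questions remain.

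**Unit weights.** The unweighted problem is still unclassified on classes that contain all apex graphs but exclude the three gadget grids. Some of these classes are covered by [11]. Are all of them tractable, at least in quasi-polynomial time?

**Other target classes.** Lemma 4.5 relies on a parity obstruction to planarity. Is deletion to the graphs embeddable in a fixed surface also polynomial on graphs of bounded genus?

**Running times.** We made no attempt to optimize the degree of the polynomial. Can the problem be solved in time $f(g)\cdot n^{O(g)}$ on graphs of Euler genus $g$?
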